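\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{remark}\newtheorem{rem}{Remark}
\theoremstyle{plain}\newtheorem{prop}{Proposition}\newtheorem{lem}{Lemma}\newtheorem{thm}{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\W}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\z}{\zeta}
\newcommand{\cl}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\A}{\mathcal A}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Boundary Rigidity for the Szeg\H{o} Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smoothly bounded strongly pseudoconvex domain in $\C^n$, $n\ge2$, is biholomorphic to the ball as soon as the ratio of its Szeg\H{o} and Bergman metrics approaches its limit faster than the $n$th power of the boundary distance. No topological hypothesis is needed, and the exponent is optimal in every dimension. The main tool is the constant term of the invariant Szeg\H{o} kernel, for which we prove a nonvanishing theorem on spherical boundaries and a positive mass theorem in $\C^2$.
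\end{abstract}
\maketitle

\section{Introduction}

This paper determines how closely the Szeg\H{o} metric $F_S$ of Barrett and Lee \cite{BL} can imitate the Bergman metric $F_B$ near the boundary. The quantity
\[
E(z,\xi)=(n+1)F_S(z,\xi)^2-nF_B(z,\xi)^2
\]
is identically zero on the ball. Barrett and Lee proved, using the theorem of Chern and Ji \cite{CJ}, that a \emph{simply connected} strongly pseudoconvex domain is biholomorphic to the ball if $n\ge3$ and $E\equiv0$, or if $n=2$ and $E$ is $C^4$ up to the boundary \cite[Theorems 3 and 4]{BL}. We prove that, for all $n\ge2$ and without any assumption on the topology,
\[
\frac{F_S}{F_B}=\sqrt{\frac n{n+1}}+o\big(\operatorname{dist}(z,\p\W)^n\big)
\quad\Longleftrightarrow\quad \W\text{ is biholomorphic to the ball}.
\]
Either of the two inequalities contained in the left side is enough, and the statement becomes false in every dimension if $o$ is replaced by $O$.

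In related work, proportionality of the two metrics has been decided for egg domains \cite{BF2,P2}, and boundary asymptotics of the Szeg\H{o} metric have been used to detect sphericity when $n\ge3$ \cite{BF1,P1}. Yuan characterized the ball by the Einstein condition for $F_S$ (see the account and extensions in \cite{BF1}), in analogy with the solution of Cheng's conjecture \cite{HX}. The difficulty here is that local boundary invariants cannot tell the ball from its quotients. We use instead a global invariant, the constant term of the Szeg\H{o} kernel, which we call the \emph{mass}.

Section 2 collects known facts and defines the mass. Section 3 states the main theorems and reduces them to two propositions. In section 4 we show that the mass of a spherical boundary vanishes identically only for the ball. In section 5 we show that in $\C^2$ the total mass is nonnegative, and is zero only for spherical boundaries.

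\medskip
{\bf Standing assumption.} Except in Remark \ref{r:one}, $n\ge2$ and $\W\subset\C^n$ is a bounded, connected, strongly pseudoconvex domain whose boundary $M$ is of class $C^\infty$.

\section{Background}

Put
\[
J(\rho)=(-1)^n\det\begin{pmatrix}\rho&\rho_{\bar k}\\ \rho_j&\rho_{j\bar k}\end{pmatrix}.
\]
Fix a smooth defining function $r$, positive in $\W$, with $J(r)=1+O(r^{n+1})$; it is unique modulo $r^{n+2}$ \cite{F76}. Fefferman's measure $\sigma$ is a dimensional constant times $d\sigma_{\rm Eucl}/\|dr\|$, and we choose the constant so that the unit sphere has measure $1$. Let $\Pi$ and $S$ be the Szeg\H{o} projection and kernel for $\sigma$, and let $K$ be the Bergman kernel multiplied by $\pi^n/n!$. On the unit ball $\B$ we then have $S=(1-\ip zw)^{-n}$ and $K=(1-\ip zw)^{-n-1}$.

The complex Hessians of $\log S(z,z)$ and $\log K(z,z)$ are $F_S^2$ and $F_B^2$. Hence $E$ is the complex Hessian of $\log SK$, where
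\[
SK(z)=S(z,z)^{n+1}/K(z,z)^n
\]
is the invariant function of \cite{BL}. A biholomorphism $\Phi$ multiplies $\sigma$ by $|\det\Phi'|^{2n/(n+1)}$ \cite[Proposition 1]{BL}. Write $\A=\mathcal O(\W)\cap C(\cl\W)$ and $\A^\infty=\mathcal O(\W)\cap C^\infty(\cl\W)$. We use the following results.

\begin{enumerate}
\item[(I)] \cite{F74,BS} The kernel $S$ is smooth on $\cl\W\times\cl\W$ off the boundary diagonal. Near that diagonal
\[
S=\phi_0\psi^{-n}+\phi_1\log\psi,\qquad |\psi(z,w)|\ge c\,\big(r(z)+r(w)+|z-w|^2\big),
\]
where $\phi_0,\phi_1,\psi$ are smooth and almost analytic in $(z,\bar w)$, and $\psi(z,z)=r(z)$. The same holds for $K$ with exponent $n+1$. Modulo smooth functions, both kernels depend only on the germ of $M$ and obey the usual transformation laws under local biholomorphisms smooth up to $M$. The projection $\Pi$ maps $C^\infty(M)$ continuously to $\A^\infty$.
\item[(II)] For some $N$ we have $\sup_M|f-\Pi f|\le C\|\db_bf\|_{C^N}$. This follows from (I) and the solvability of $\db_b$ with Sobolev estimates \cite[Chapter 9]{CS}.
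\item[(III)] \cite{Siu} There is a linear solution operator $\mathcal T$ for $\db$ on closed $(0,1)$-forms that is bounded in each $C^k(\cl\W)$, $k\ge0$.
\item[(IV)] (\cite{HKN}, \cite[section 3]{BL}) If $n\ge3$, then $\log SK=qr^2+O(r^3|\log r|)$, where $q|_M$ is a positive constant times the squared norm of the Chern--Moser tensor. Thus $q|_M\equiv0$ exactly when $M$ is spherical. If $n=2$, then
\begin{equation}\label{eq:mass}
S(z,z)=r^{-n}+m+O(r|\log r|),\qquad K(z,z)=r^{-n-1}+O(|\log r|)
\end{equation}
with $m$ smooth on $\cl\W$.
\end{enumerate}

By the locality in (I) and the uniqueness of $r$, the expansions \eqref{eq:mass} also hold in any dimension when $M$ is spherical. In both cases we call $m|_M$ the \emph{mass}.

We also need the uniformization theorem of Nemirovski and Shafikov \cite[Theorem A.2 and section 4.2]{NS}.

\begin{enumerate}
\item[(V)] If $M$ is spherical, there are a closed set $\Lambda\subset\p\B$ and a covering map $\Phi:\cl\B\setminus\Lambda\to\cl\W$ that is a local diffeomorphism up to the boundary and is holomorphic in $\B$. Its deck group $\Gamma$ is a subgroup of $\operatorname{Aut}(\B)$.
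\end{enumerate}

This is stated in \cite{NS} for Stein domains with real analytic boundary. A smooth spherical boundary is covered by that statement: the transition maps between its spherical charts are automorphisms of $\B$, so the charts attach a collar in which $M$ is real analytic.

\section{Sharp boundary asymptotics}

We measure the deviation from the ball by
\[
\Delta(z,\xi)=\frac{(n+1)F_S(z,\xi)^2}{nF_B(z,\xi)^2}-1=\frac{E(z,\xi)}{nF_B(z,\xi)^2}.
\]
The symbols $O$ and $o$ are uniform in $z\to M$ and $\xi\ne0$.

\begin{thm}\label{t:main}
Let $k=n$ if $M$ is spherical and $k=2$ otherwise.
\begin{enumerate}
\item[(a)] $\Delta=O(r^k)$.
\item[(b)] If $\W$ is not biholomorphic to $\B$, there are $p\in M$ and $c\ne0$ such that, as $z\to p$,
\[
\frac{\Delta(z,\xi)}{r(z)^k}\longrightarrow
\begin{cases}(k-1)c&\text{for fixed $\xi$ with $\p r_p(\xi)\ne0$},\\ -c&\text{for $\xi=\xi(z)$ with $\p r_z(\xi)=0$}.\end{cases}
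\]
\item[(c)] Each of the conditions
\[
\Delta\le o(r^n),\qquad \Delta\ge-o(r^n),\qquad SK=1+o(r^n)
\]
holds if and only if $\W$ is biholomorphic to $\B$.
\item[(d)] For every $n\ge2$ there is a domain, not biholomorphic to $\B$, with $\Delta=O(r^n)$ and $SK=1+O(r^n)$.
\end{enumerate}
\end{thm}

In dimension two we can say more. Let $u$ be the Cheng--Yau solution of $J(u)=1$, $u|_M=0$, so that $g_{j\bar k}=-(\log u)_{j\bar k}$ is the complete K\"ahler--Einstein metric \cite{CY}. Let
\[
W_{j\bar ik\bar l}=-\big(R_{j\bar ik\bar l}+g_{j\bar i}g_{k\bar l}+g_{k\bar i}g_{j\bar l}\big)
\]
be its deviation from the curvature of the ball, and let $|W|^2$ be the sum of the squared moduli of the components in a unitary frame.

\begin{thm}\label{t:two}
Let $n=2$.
\begin{enumerate}
\item[(a)] $E(z,\xi)=6m(z)|\p r(\xi)|^2$ for $z\in M$.
\item[(b)] With $dV$ denoting Lebesgue measure,
\[
\int_M m\,d\sigma=\frac1{24\pi^2}\int_\W|W|^2u^{-3}\,dV\ \ge\ 0,
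\]
and the integrals vanish if and only if $M$ is spherical.
\item[(c)] $E$ vanishes at all boundary points if and only if $\W$ is biholomorphic to $\B$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:two}]
By (IV) and \eqref{eq:mass},
\begin{equation}\label{eq:SK}
\log SK=\varphi r^k+O(r^{k+1}|\log r|),
\end{equation}
where $\varphi=q$ if $n\ge3$ and $M$ is not spherical, and $\varphi=(n+1)m$ otherwise. By (I), the remainder has a termwise differentiable expansion in terms $r^a\log^br$, $a\ge k+1$, with smooth coefficients. Put
\[
X=r^{-2}|\p r(\xi)|^2,\qquad Y=-r^{-1}\sum r_{j\bar l}\xi_j\bar\xi_l .
\]
Near $M$ the sum $X+Y$ is comparable to $X+|\xi|^2/r$, and $F_B^2=(n+1)(X+Y)(1+o(1))$. Differentiating \eqref{eq:SK} gives
\[
E=k\varphi r^k\big((k-1)X-Y\big)+o(r^k)(X+Y),
\]
and therefore
\begin{equation}\label{eq:Delta}
\Delta=\frac{k\varphi r^k}{n(n+1)}\cdot\frac{(k-1)X-Y}{X+Y}+o(r^k).
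\end{equation}
This proves part (a) of both theorems. Theorem \ref{t:two}(b) is Proposition \ref{p:total} below.

Suppose that $\W$ is not biholomorphic to $\B$. Then $\varphi|_M\not\equiv0$. Indeed, for nonspherical $M$ this follows from (IV) if $n\ge3$ and from Theorem \ref{t:two}(b) if $n=2$. For spherical $M$ it is Proposition \ref{p:sph} below. Any $p$ with $\varphi(p)\ne0$ gives Theorem \ref{t:main}(b), by \eqref{eq:Delta}. On a domain biholomorphic to $\B$ we have $SK\equiv1$. Since $k\le n$, Theorem \ref{t:main}(c) and Theorem \ref{t:two}(c) follow.

For (d), write $z=(z',z_n)$ and use the Burns--Shnider domain \cite{BSh}
\[
\big\{w\in\C^n:\ |w'|^2<\cos\log|w_n|,\ \ e^{-\pi/2}<|w_n|<e^{\pi/2}\big\}.
\]
The locally biholomorphic map $z\mapsto(z'z_n^{-1/2},z_n^{\,i})$ carries $\{\re z_n\ge|z'|^2\}\setminus\{0\}$ onto its closure, boundary to boundary. So its boundary is spherical, while its fundamental group is $\mathbb Z$. Now apply (a) and \eqref{eq:SK}.
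\end{proof}

\begin{rem}\label{r:one}
For $n=1$ the threshold is $r^2$, by classical results. On a multiply connected domain $K-S^2$ is a positive definite Hermitian form $h$ in the complex derivatives of the harmonic measures \cite{He}. Hopf's lemma gives $h>0$ on $M$, and the computation above gives $\Delta=-hr^2+o(r^2)$.
\end{rem}

\section{The mass of a spherical boundary}

\begin{prop}\label{p:sph}
If $M$ is spherical and $m\equiv0$ on $M$, then $\W$ is biholomorphic to $\B$.
\end{prop}

The idea is to lift $S$ to the ball and write it as the Cauchy--Szeg\H{o} transform of point masses on an orbit plus a distribution near $\Lambda$. Vanishing of the mass forces certain moments of this distribution to vanish, and we exhibit an orbit point that cannot be cancelled.

Keep the notation of (V). Let $j$ be a branch of $(\det\Phi')^{n/(n+1)}$ on $\B$; it extends smoothly and without zeros to $\cl\B\setminus\Lambda$. Set
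\[
S^\sharp(w,z)=j(w)S(\Phi w,\Phi z)\cl{j(z)},\qquad h_z(\z)=(1-\ip\z z)^{-n}.
\]

\begin{lem}\label{l:rep}
Let $p\in\p\B\setminus\Lambda$, and let $V$ be an open neighborhood of $\Lambda$ in $\p\B$ with $p\notin\cl V$. There is a distribution $D$ compactly supported in $V$ such that
\[
S^\sharp(p,z)=\sum_{\gamma\in\Gamma,\ \gamma p\notin V}\frac{j(p)}{j(\gamma p)}\,h_z(\gamma p)+D(h_z),\qquad z\in\B.
\]
The sum is finite.
\end{lem}

\begin{proof}
Hopf's lemma, applied to the pullback of a plurisubharmonic defining function, gives $r(\Phi z)\ge c(1-|z|)$. Cauchy's estimates give $|j(z)|\le C(1-|z|)^{-n}$. By (I), therefore, $|S^\sharp(w,z)|\le C(1-|z|)^{-2n}$ uniformly for $w\in\cl\B$ near $p$. The antiholomorphic functions $S^\sharp(w,\cdot)$ thus have boundary distributions
\[
T_w(f)=\lim_{\tau\uparrow1}\int_{\p\B}S^\sharp(w,\tau\z)f(\z)\,d\sigma(\z),
\]
uniformly bounded in the dual of some $C^N$. As $w\to p$ they converge to $T_p$ on polynomials in $\z,\bar\z$, hence on all smooth functions. The reproducing formula of the ball gives $T_w(h_z)=S^\sharp(w,z)$.

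For $f$ smooth and compactly supported in $\p\B\setminus\Lambda$, define $\Theta f\in C^\infty(M)$ by $\Theta f(x)=\sum_{\Phi\z=x}f(\z)/j(\z)$. Since $\Phi^*d\sigma=|j|^2d\sigma$, we have
\[
T_w(f)=j(w)\,(\Pi\Theta f)(\Phi w)
\]
for $w\in\B$, and by continuity for $w=p$. By (II) and the Hahn--Banach theorem there is a continuous functional $G$ on smooth forms such that
\[
T_p(f)=\sum_{\gamma\in\Gamma}\frac{j(p)}{j(\gamma p)}f(\gamma p)+G(\db_b\Theta f).
\]
Choose $\chi\in C_c^\infty(V)$ equal to $1$ near $\Lambda$, and take $f=(1-\chi)h_z$. Because $h_z$ and $j$ are CR functions, $\db_b\Theta f=-\Theta(h_z\db_b\chi)$, with $\Theta$ acting on forms in the same way. The term $T_p(\chi h_z)$, the term involving $G$, and the terms with $\gamma p\in V$ are values at $h_z$ of distributions compactly supported in $V$. Let $D$ be their sum. Only finitely many $\gamma p$ lie outside $V$, since the orbit accumulates only in $\Lambda$.
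\end{proof}

For $p\in\p\B$, consider the projection from $p$,
\[
\Psi_p(\z)=\frac{\z-\ip\z pp}{1-\ip\z p}\in p^\perp,\qquad \z\in\p\B\setminus\{p\}.
\]
Two points have the same image exactly when they lie on a complex line through $p$. We also use the Siegel model $\mathcal U=\{\re z_n>|z'|^2\}$ of $\B$, with its dilations $d_\lambda(z)=(\lambda z',\lambda^2z_n)$. The Cayley transform is projective, so it preserves complex lines and hyperplanes.

\begin{lem}\label{l:exposed}
If $\Gamma\ne\{1\}$, there are $\gamma\in\Gamma\setminus\{1\}$, a holomorphic polynomial $P$, and a nonempty open set of $p\in\p\B\setminus\Lambda$ for which
\begin{equation}\label{eq:exposed}
|P(\Psi_p(\gamma p))|>\max_\Lambda|P\circ\Psi_p|.
\end{equation}
\end{lem}

\begin{proof}
The inequality is open in $p$, so one point suffices. By Brouwer's theorem $\Lambda\ne\emptyset$. Pass to $\mathcal U$, with $\infty\notin\Lambda$. A Heisenberg translation moves a point of $\Lambda$ at which $\re z_1$ is maximal to the origin. Thus
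\begin{equation}\label{eq:half}
0\in\Lambda\subset\{\re z_1\le0,\ \re z_n\ge0\}.
\end{equation}

Let $o=(0',1)$. We claim that the geodesic ray $d_\lambda o$, $0<\lambda\le1$, projects into a compact subset of $\W$. Otherwise suitable $\Gamma$-translates of points of the ray converge to a boundary point $y\notin\Lambda$. These translates lie on geodesics whose endpoints belong to the compact set $\Gamma o\cup\Lambda$. Such geodesics can accumulate on the sphere only at points of that set, which does not contain $y$. This proves the claim.

Consequently there are $\lambda_\nu\to0$ and $\gamma_\nu\in\Gamma$ such that $g_\nu=\gamma_\nu d_{\lambda_\nu}$ converges in $\operatorname{Aut}(\mathcal U)$. We may assume that $\epsilon_\nu=\lambda_{\nu+1}/\lambda_\nu\to0$. Then $G_\nu=g_\nu^{-1}g_{\nu+1}$ tends to the identity. Consider the equations
\begin{equation}\label{eq:ift}
x_1=c+\epsilon_\nu x_n,\qquad (G_\nu x)_1=\epsilon_\nu c+(G_\nu x)_n,\qquad \re x_n=|x_1|^2
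\end{equation}
for $c\in\mathbb R$ and $x=(x_1,0,\dots,0,x_n)$. In the limit they become $x_1=x_n=c$ and $c=c^2$, with the nondegenerate solution $c=1$. By the implicit function theorem, \eqref{eq:ift} has a solution near this one for large $\nu$. Fix such a $\nu$ and put
\[
p=d_{\lambda_{\nu+1}}x,\qquad\gamma=\gamma_\nu^{-1}\gamma_{\nu+1},\qquad \ell(z)=\lambda_{\nu+1}c+z_n/\lambda_\nu-z_1.
\]
Then $p\in\p\mathcal U$ and $\gamma p=d_{\lambda_\nu}G_\nu x\ne p$. The first two equations in \eqref{eq:ift} say that $\ell(p)=\ell(\gamma p)=0$. By \eqref{eq:half}, $\re\ell>0$ on $\Lambda$; in particular $p\notin\Lambda$.

The complex tangent hyperplane at $p$ is the zero set of $\ell_p(z)=z_n+\bar p_n-2\ip{z'}{p'}$. On $\Lambda$ we have $\re\ell_p\ge0$ and $\ell_p\ne0$. Hence $\ell/\ell_p$ vanishes at $\gamma p$ and maps $\Lambda$ to a compact subset of $\C\setminus(-\infty,0]$. In the ball model $\ell/\ell_p$ is an affine function of $\Psi_p$, because $\ell(p)=0$. Runge's theorem now supplies $P$.
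\end{proof}

\begin{lem}\label{l:lines}
If $1,\gamma,\gamma'$ are distinct elements of $\Gamma$, the set of $p\in\p\B$ for which $p,\gamma p,\gamma'p$ lie on a complex line is closed and nowhere dense.
\end{lem}

\begin{proof}
First, $\gamma$ is loxodromic. Otherwise there are $x_\nu\in\B$ whose hyperbolic distance to $\gamma x_\nu$ tends to $0$. After passing to a subsequence, choose $\beta_\nu\in\Gamma$ with $\beta_\nu x_\nu\to y\in\cl\B\setminus\Lambda$. Then $\beta_\nu\gamma x_\nu\to y$ too, contradicting the injectivity of $\Phi$ near $y$.

Represent $\gamma,\gamma'$ by matrices $N,N'$ acting on $\C^{n+1}$. If the closed set in question has interior, the holomorphic polynomial $Z\wedge NZ\wedge N'Z$ vanishes on a piece of a real hypersurface, hence identically. Let $e$ represent one of the two fixed points of $\gamma$ on the sphere; its eigenvalue $\mu$ is simple. Linearizing at $Z=e$ gives
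\[
e\wedge(N-\mu)v\wedge N'e=0\quad\text{for all }v.
\]
The range of $N-\mu$ is a complement of $\C e$ of dimension $n\ge2$, so $N'e\in\C e$. Thus $\gamma'$ fixes both points.

In a Siegel model with these points at $0$ and $\infty$, we have $\gamma z=(\lambda Uz',\lambda^2z_n)$ and $\gamma'z=(\tilde\lambda\tilde Uz',\tilde\lambda^2z_n)$, with $U,\tilde U$ unitary and $\lambda\ne1$. Collinearity gives
\[
\gamma'z-z=\tau(\gamma z-z),\qquad\tau=\frac{\tilde\lambda^2-1}{\lambda^2-1}\in\mathbb R.
\]
If $z\in\p\mathcal U$ and $z'\ne0$, the function $|z'|^2-\re z_n$ is strictly convex on the real line through $z$ and $\gamma z$, and it vanishes at $z$, $\gamma z$ and $\gamma'z$. Hence $\tau\in\{0,1\}$, so $\gamma'\in\{1,\gamma\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sph}]
Suppose $\Gamma\ne\{1\}$. By Lemmas \ref{l:exposed} and \ref{l:lines} and Baire's theorem, we can choose $\gamma,P,p$ satisfying \eqref{eq:exposed} and such that $x=\Psi_p(\gamma p)$ differs from $\Psi_p(\gamma'p)$ for all $\gamma'\ne1,\gamma$. Replacing $P$ by a multiple of a power, assume that $P(x)=1$ and that $|P\circ\Psi_p|<1/2$ on a neighborhood $V$ of $\Lambda$ with $p\notin\cl V$.

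By (I), the function
\[
s(w,z)=S^\sharp(w,z)-(1-\ip wz)^{-n}
\]
is smooth on $\cl\B\times\cl\B$ near $(p,p)$. Since $r\circ\Phi$ agrees with $|\det\Phi'|^{2/(n+1)}(1-|z|^2)$ modulo $(1-|z|^2)^{n+2}$, we have $s(\z,\z)=|j(\z)|^2m(\Phi\z)=0$ on the sphere near $p$. So $s(z,z)$ is a smooth multiple of $1-|z|^2$. The Taylor series of $s$ at $(p,p)$ involves only $w-p$ and $\bar z-\bar p$. It is therefore divisible by $1-\ip wz$.

Lemma \ref{l:rep} gives $s(p,z)=\mathcal D(h_z)$, where
\[
\mathcal D=D+\sum_{\gamma'\ne1,\ \gamma'p\notin V}\frac{j(p)}{j(\gamma'p)}\,\delta_{\gamma'p}.
\]
The support of $\mathcal D$ omits $p$, so $\mathcal D(h_z)$ is antiholomorphic in a full neighborhood of $z=p$. Its Taylor series is divisible by $1-\ip pz$. Hence it vanishes at $z=p+\eta$ for small $\eta\perp p$. For such $z$,
\[
h_z=h_p\cdot(1-\ip{\Psi_p}\eta)^{-n}.
\]
Expanding in $\bar\eta$, we find that $\mathcal D(h_p\cdot Q\circ\Psi_p)=0$ for every holomorphic polynomial $Q$.

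Take $Q=P_0P^\nu$, where $P_0(x)=1$ and $P_0$ vanishes at the finitely many points $\Psi_p(\gamma'p)$ with $\gamma'\ne1,\gamma$ and $\gamma'p\notin V$. As $\nu\to\infty$, $Q\circ\Psi_p$ tends to $0$ with all derivatives on $V$. We obtain $j(p)h_p(\gamma p)/j(\gamma p)=0$, which is false. Thus $\Gamma$ is trivial and $\Phi:\B\to\W$ is biholomorphic.
\end{proof}

\section{The total mass in dimension two}

In this section $n=2$, and repeated indices are summed.

\begin{prop}\label{p:total}
We have $\int_Mm\,d\sigma=(24\pi^2)^{-1}\int_\W|W|^2u^{-3}dV$. This number is zero if and only if $M$ is spherical.
\end{prop}

We compare $S$ with a Cauchy--Fantappi\`e kernel, an idea going back to Kerzman and Stein \cite{KS}, and obtain a boundary integral for the total mass. We then move this integral into the interior, as Burns and Epstein \cite{BE} did for their renormalized characteristic numbers.

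\subsection{A projective connection}
Wherever $J(\rho)\ne0$, there are unique coefficients $A^i_{jk},P_{jk}$, symmetric in $j,k$, such that
\begin{equation}\label{eq:sys}
f_{jk}=A^i_{jk}f_i+P_{jk}f\qquad\text{for }f=\rho,\ \rho_{\bar1},\ \rho_{\bar2}.
\end{equation}
They depend on derivatives of $\rho$ of order at most three. Differentiating the determinant $J(\rho)$ gives the first identity below. Applying $\db$ to \eqref{eq:sys} with $f=\rho$ gives the second, and applying $\db$ again gives the third:
\begin{equation}\label{eq:ids}
A^i_{ik}=\p_k\log J(\rho),\quad
\rho_i\,\db A^i_{jk}+\rho\,\db P_{jk}=0,\quad
\db\rho_i\wedge\db A^i_{jk}+\db\rho\wedge\db P_{jk}=0.
\end{equation}
Write $A_v$ for the matrix $(A^i_{jk}v^k)$, and put $\alpha[\rho]=(A^i_{jk}dz^k)$.

Now take $\rho=r$. Let $L=r_{\bar2}\p_{\bar1}-r_{\bar1}\p_{\bar2}$, and denote $L$ by a prime; for functions of $(z,\z)$ it acts on $\z$. On $M$,
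\begin{equation}\label{eq:L}
df\wedge d\z_1\wedge d\z_2=4\pi^2f'\,d\sigma,\qquad\text{hence}\qquad\int_Mf'\,d\sigma=0.
\end{equation}
The constant in \eqref{eq:L} is universal and can be checked on the sphere.

The covector $\omega=(r_1,r_2)$ satisfies $\det(\omega,\omega')=J(r)=1$ on $M$, so $\omega''=\kappa\omega$ for some function $\kappa$. The basis $a,b$ dual to $\omega,\omega'$ satisfies
\[
\det(a,b)=1,\qquad a'=-\kappa b,\qquad b'=-a.
\]
On $M$ the second identity in \eqref{eq:ids} shows that $\db A^i_{jk}=b^i\theta_{jk}$ for some forms $\theta_{jk}$. Since $A^i_{ik}=O(r^2)$, we have $b^j\theta_{jk}=0$. So $b^j\db A^i_{jk}=0$, and the third identity gives $b^jP'_{jk}=0$. Define the symmetric form
\[
B(v,w)=\tfrac16P_{jk}v^jw^k+\tfrac1{24}\tr(A_vA_w).
\]
Let $A'$ and $B'$ be obtained by differentiating coefficients. We have shown that on $M$
\begin{equation}\label{eq:B}
A'_b=0,\qquad B'(b,b)=0,\qquad B'(a,b)=\tfrac1{24}\tr(A'_aA_b).
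\end{equation}

\subsection{A trace lemma}
The diagonal of $\cl\W\times M$ is the set $\{z=\z\}$.

\begin{lem}\label{l:trace}
Let $R\in C(\cl\W\times M)$ be smooth off the diagonal, and suppose that
\[
\int_MR(z,\z)f(\z)\,d\sigma(\z)=0\qquad(z\in\W,\ f\in\A^\infty).
\]
Suppose also that $\db_zR=\beta'$ off the diagonal, where $\beta$ is a $\db_z$-closed $(0,1)$-form in $z$, smooth on $\cl\W\times M$ and zero near the diagonal. Then $\int_MR(\z,\z)\,d\sigma=0$.
\end{lem}

\begin{proof}
Use (III) to solve $\db_zU=\beta$ with $U\in C^\infty(\cl\W\times M)$. Since $\db_zU=0$ on the diagonal, $U'(\z,\z)=L[U(\z,\z)]$, which has integral zero. By \eqref{eq:L}, $U'$ also annihilates $\A^\infty$. Replacing $R$ by $R-U'$, we may assume that $R$ is holomorphic in $z$.

Choose a finite partition of unity $\chi_i$ on $\cl\W$ and vectors $e_i$ such that $z+\epsilon e_i\in\W$ for $z\in\cl\W\cap\operatorname{supp}\chi_i$ and small $\epsilon>0$. For $f\in\A$ put
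\[
f_\epsilon=\sum\chi_if(\cdot+\epsilon e_i),\qquad T_\epsilon f=f_\epsilon-\mathcal T\db f_\epsilon.
\]
The operators $T_\epsilon:\A\to\A^\infty$ are linear and continuous. Because $\db f_\epsilon=\sum(f(\cdot+\epsilon e_i)-f)\,\db\chi_i$, they converge to the identity in the supremum norm, uniformly on compact subsets of $\A$. Thus $R_\epsilon(\cdot,\z)=T_\epsilon R(\cdot,\z)$ converges uniformly to $R$.

The integral operator with kernel $R_\epsilon$ maps $L^2(M)$ continuously into $\A^\infty$, so it is of trace class. It annihilates $\A^\infty$, so its square is zero. Hence its trace $\int_MR_\epsilon(\z,\z)\,d\sigma$ is zero. Let $\epsilon\to0$.
\end{proof}

\subsection{The boundary integral}

\begin{lem}\label{l:bdry}
$\displaystyle\int_Mm\,d\sigma=\frac1{96\pi^2}\int_M\tr\big(\alpha[r]\wedge\db\alpha[r]\big).$
\end{lem}

\begin{proof}
For $\z\in M$ put $v=z-\z$, so that $v'=0$, and let
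\[
t=\sum_{1\le|\mu|\le6}\frac{\p^\mu r(\z)}{\mu!}v^\mu=Q_jv^j,\qquad
Q_j=r_j+\tfrac12r_{jk}v^k+\tfrac16r_{jkl}v^kv^l+\cdots.
\]
Taylor's formula and strong pseudoconvexity give $2\re t+C|t|^2\ge c|v|^2$ for $z\in\cl\W$ near $\z$. Thus $|t|\ge c|v|^2$, and $t\notin(-\infty,0]$ for small $v\ne0$.

\emph{The Szeg\H{o} kernel.} In (I) we have $\psi=t+O(|v|^7)$, so $\psi^{-2}-t^{-2}=O(|v|)$. By \eqref{eq:mass} and almost analyticity, $\phi_1=O(|v|)$ and $\phi_0=1+\phi_2\psi^2+O(|v|^\infty)$, with $\phi_2$ smooth and $\phi_2(\z,\z)=m(\z)$. Therefore near the diagonal
\begin{equation}\label{eq:R0}
S=t^{-2}+R_0,\qquad R_0\text{ continuous},\qquad R_0(\z,\z)=m(\z).
\end{equation}

\emph{The Cauchy--Fantappi\`e kernel.} Let $\tilde Q=\chi Q+(1-\chi)\bar v$, where $\chi(v)\in[0,1]$ has small support and equals $1$ near $0$. Then $\tilde Q\cdot v\ne0$ for $v\ne0$. Put
\[
y=\tilde Q/(\tilde Q\cdot v),\qquad H=\det(y,y').
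\]
The Cauchy--Fantappi\`e formula says that $\int_MHf\,d\sigma=f(z)$ for $f\in\A^\infty$. Since $y\cdot v=1$, we have $y'=Hv^\perp$ and $\db_zy=H_1v^\perp$, where $v^\perp=(-v^2,v^1)$ and $H_1$ is a $(0,1)$-form in $z$ vanishing near the diagonal. Consequently
\begin{equation}\label{eq:H}
\db_zH=H_1',\qquad\db_zH_1=0.
\end{equation}

Near the diagonal $H=\det(Q,Q')/t^2$. To compute this determinant, differentiate \eqref{eq:sys} by $\p_l$. The coefficient of $f_i$ in $f_{jkl}$ is
\[
C^i_{jkl}=\p_lA^i_{jk}+A^s_{jk}A^i_{sl}+P_{jk}\delta^i_l.
\]
Since $r=Lr=0$ on $M$, we get $Q_j=\omega_iN^i_j+O(|v|^3)$ and $Q'_j=\omega'_iN^i_j+O(|v|^3)$, where
\[
N^i_j=\delta^i_j+\tfrac12A^i_{jk}v^k+\tfrac16C^i_{jkl}v^kv^l.
\]
On $M$ we have $\tr A_v=0$, hence $\det A_v=-\frac12\tr A_v^2$. Also $C^i_{ikl}v^kv^l=\tr A_v^2+P_{kl}v^kv^l$. It follows that
\begin{equation}\label{eq:det}
\det(Q,Q')=\det N+O(|v|^3)=1+B(v,v)+O(|v|^3).
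\end{equation}

\emph{Integration by parts.} Consider the ring of functions near the diagonal of $\C^2\times M$ that are smooth and holomorphic in $z$. Let $\m$ be the ideal generated by $v^1,v^2$. Its powers are preserved by $L$. It is also generated by $t,t'$, and modulo $\m^2$ we have $v=at+bt'$ and $t''=\kappa t$.

Call a function \emph{negligible} if near the diagonal of $\cl\W\times M$ it has the form $G'+R$, where $G$ is holomorphic in $z$ and smooth off the diagonal, and $R$ is continuous and zero on the diagonal. For $f$ in our ring,
\[
\frac{f(t')^2}t=(ft'\log t)'-(ft')'\log t,\qquad
\frac{f(t')^3}{t^2}=-\Big(\frac{f(t')^2}t\Big)'+\frac{(f(t')^2)'}t.
\]
Since $|v|\log t\to0$ at the diagonal, the first identity shows that $\m^2/t$ is negligible. The second then shows that $\m^3/t^2$ is negligible. Next,
\[
B(b,b)\frac{(t')^2}{t^2}=-\Big(B(b,b)\frac{t'}t\Big)'+\big(B'(b,b)-2B(a,b)\big)\frac{t'}t+B(b,b)\frac{t''}t.
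\]
Together with \eqref{eq:det} and $B'(b,b)=0$, this gives
\begin{equation}\label{eq:R1}
H-t^{-2}=G'+R_1,\qquad R_1(\z,\z)=B(a,a)+\kappa B(b,b),
\end{equation}
with $G$ as above and $R_1$ continuous.

\emph{Conclusion.} Multiply $G$ by a cutoff equal to $1$ near the diagonal, and set $R=S-H+G'$ on $\cl\W\times M$. Near the diagonal $R=R_0-R_1$, so $R$ is continuous. It annihilates $\A^\infty$, because $S$ and $H$ both reproduce. By \eqref{eq:H}, Lemma \ref{l:trace} applies with $\beta=\db_zG-H_1$. Since
\[
L[B(a,b)]=B'(a,b)-B(a,a)-\kappa B(b,b),
\]
we obtain from \eqref{eq:R0}, \eqref{eq:R1} and \eqref{eq:B}
\[
\int_Mm\,d\sigma=\int_MB'(a,b)\,d\sigma=\frac1{24}\int_M\tr(A'_aA_b)\,d\sigma.
\]
Finally, \eqref{eq:L} and $\det(a,b)=1$ show that on $M$
\[
\tr(\alpha\wedge\db\alpha)=-4\pi^2\tr(A_aA'_b-A_bA'_a)\,d\sigma=4\pi^2\tr(A'_aA_b)\,d\sigma.\qedhere
\]
\end{proof}

\subsection{The interior integral}

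\begin{proof}[Proof of Proposition \ref{p:total}]
From now on $A$ and $P$ are the coefficients for $\rho=u$. By Lee and Melrose \cite{LM}, $u-r$ has a differentiable asymptotic expansion in terms $r^a\log^br$, $a\ge4$, with smooth coefficients. Since $Lr=0$, the functions $A$, $P$ and $LA$ extend continuously to $M$, with the same values there as for $\rho=r$. The pullback of $\tr(\alpha\wedge\db\alpha)$ to a level set of $r$ involves only $A$ and $LA$. Stokes' theorem and Lemma \ref{l:bdry} therefore give
\begin{equation}\label{eq:stokes}
\int_Mm\,d\sigma=\frac1{96\pi^2}\lim_{\epsilon\to0}\int_{r>\epsilon}\tr\big(\db\alpha[u]\wedge\db\alpha[u]\big).
\end{equation}

Put $f=-\log u$. Then \eqref{eq:sys} reads $f_{jk}=A^i_{jk}f_i-P_{jk}+f_jf_k$. Applying $\p_{\bar l}$ and using \eqref{eq:ids}, we find that the Christoffel symbols of $g$ are $A^i_{jk}+\delta^i_jf_k+\delta^i_kf_j$. Hence $\p_{\bar l}A^i_{jk}=W^i{}_{jk\bar l}$. This tensor has the symmetries of a K\"ahler curvature tensor, and it is trace-free because $A^i_{ik}=0$. In coordinates with $g_{j\bar k}=\delta_{jk}$ at a point,
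\[
d\bar z^l\wedge dz^k\wedge d\bar z^p\wedge dz^s=-4(\delta_{lk}\delta_{ps}-\delta_{ls}\delta_{pk})\,dV.
\]
So the integrand in \eqref{eq:stokes} is $4|W|^2\det(g_{j\bar k})\,dV=4|W|^2u^{-3}dV$. This proves the formula.

If $M$ is spherical, then by (V) and the uniqueness of the complete K\"ahler--Einstein metric, $g$ is locally the metric of the ball. Thus $W=0$.

Conversely, suppose $W=0$. Then $A$ is holomorphic, and so is $P$ by \eqref{eq:ids}. Both have smooth boundary values, so both are smooth on $\cl\W$. The system \eqref{eq:sys} is integrable, since it has three solutions with independent $1$-jets. Near a boundary point it therefore has holomorphic solutions $f_0,f_1,f_2$, smooth up to $M$, with nonvanishing Wronskian. The solution $u$ is a combination of these with antiholomorphic coefficients. As $u$ is real,
\[
u=\sum h_{\mu\nu}f_\mu\bar f_\nu
\]
for a constant Hermitian matrix $h$, which is nonsingular because $J(u)=1$. The map $[f_0:f_1:f_2]$ is then a local CR diffeomorphism of $M$ into the quadric defined by $h$. That quadric is a sphere, so $M$ is spherical.
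\end{proof}

\begin{rem}
The right side of Proposition \ref{p:total} is $\frac1{12}\int_\W(c_2-\frac13c_1^2)$ for the metric $g$, a multiple of the characteristic number studied in \cite{BE}. The mass used here is different from the mass of the CR Yamabe operator in \cite{CMY}. It is not pointwise nonnegative: on a spherical boundary in $\C^2$ that does not bound a biholomorphic image of the ball, Propositions \ref{p:sph} and \ref{p:total} show that it takes both signs.
\end{rem}

\end{document}
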